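\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{remark}{Remark}[section]

\newcommand{\SN}{\mathbb{S}^N}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dv}{div}

\title[A short proof of the generalized Chang--Yang conjecture]{A short proof of the generalized Chang--Yang conjecture on $\mathbb{S}^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gui, Li, Wei and Ye that, for $N\geq 3$ and $\alpha\geq\frac12$,
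\[
\frac{\alpha}{2}\int_{\SN}uP_Nu\,dw+(N-1)!\int_{\SN}u\,dw\geq\frac{(N-1)!}{N}\log\int_{\SN}e^{Nu}\,dw
\]
whenever $u\in H^{N/2}(\SN)$ and $e^{Nu}$ has zero center of mass, with equality only for constants. We compare a minimizer of the dual entropy functional with two explicit perturbations, recentered by M\"obius maps. No Euler--Lagrange equation, regularity theory, or previously known sharp or improved inequality is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Beckner's inequality with zero center of mass}

Let $dw$ be the uniform probability measure on $\SN$, and let $\cH_k$ denote the spherical harmonics of degree $k$. The conformally covariant operator $P_N$ of order $N$ acts on $\cH_k$ as multiplication by $k(k+1)\cdots(k+N-1)$. This paper concerns the functional
\[
J_{\alpha,N}(u):=\frac{\alpha}{2}\int uP_Nu\,dw+(N-1)!\int u\,dw-\frac{(N-1)!}{N}\log\int e^{Nu}\,dw
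\]
on the set
\[
\mathcal L_N:=\Big\{u\in H^{N/2}(\SN):\ \int \xi\, e^{Nu(\xi)}\,dw(\xi)=0\Big\}.
\]
Integrals are over $\SN$ unless indicated otherwise. The functional is finite because exponentials of $H^{N/2}$ functions are integrable.

Beckner \cite{Beckner} showed that $J_{1,N}\geq0$ on all of $H^{N/2}(\SN)$. On $\mathcal L_N$, the functional stays bounded below for every $\alpha>\frac12$; see Aubin \cite{Aubin} for $N=2$, and Chang--Yang \cite{CY95} and Wei--Xu \cite{WX} in general. The following statement, raised for $N=2$ by Chang and Yang \cite{CY87}, identifies the best lower bound.

\begin{conjecture}[Generalized Chang--Yang conjecture]
If $\alpha\geq\frac12$, then $J_{\alpha,N}\geq0$ on $\mathcal L_N$.
\end{conjecture}

The case $N=1$ is due to Osgood, Phillips and Sarnak \cite{OPS}; see also Widom \cite{Widom}. For $N=2$, Gui and Wei \cite{GW} treated axially symmetric functions, Ghoussoub and Lin \cite{GL} covered $\alpha\geq\frac23$, and Gui and Moradifam \cite{GM} settled the conjecture. In higher dimensions it was proved for $\alpha$ near $1$ in \cite{WX}, under axial symmetry in \cite{GLWYaxial}, and in full by Gui, Li, Wei and Ye \cite{GLWY}. Our purpose is to give a simpler proof of their theorem.

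\begin{theorem}[\cite{GLWY}]\label{main}
If $N\geq3$ and $\alpha\geq\frac12$, then $J_{\alpha,N}(u)\geq0$ for all $u\in\mathcal L_N$, with equality exactly when $u$ is constant. In particular, $\inf_{\mathcal L_N}J_{\alpha,N}=0$.
\end{theorem}

We know of two earlier proofs. Both start from a minimizer of $J_{\alpha,N}$, whose existence rests on the improved lower bound quoted above. Both then remove the Lagrange multipliers by the Kazdan--Warner identity and apply elliptic regularity for $P_N$, which is nonlocal in odd dimensions. In \cite{GLWY}, the resulting equation is differentiated along conformal vector fields to produce an unstable direction, and a separate argument handles isotropic second moments. Gui, Hu, Li, Wei, Xie and Ye \cite{GHLWXY} prove the stronger fact that for $\alpha\geq\frac12$, $\alpha\neq1$, all solutions of the equation are constant. They do so by pointwise estimates, with additional work when $N=3$.

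We bypass the equation by working with densities. Put
\[
L(\xi,\eta):=-\log(1-\xi\cdot\eta),\qquad
W(f):=\iint L(\xi,\eta)f(\xi)f(\eta)\,dw(\xi)\,dw(\eta).
\]
Let $\cD$ be the set of probability densities $g$ with $\Ent(g):=\int g\log g\,dw<\infty$, and let $\cD_0$ consist of those with $\int\xi g\,dw=0$. The dual functional is
\[
\cF_\alpha(g):=\frac{\alpha}{N}\Ent(g)-\frac12W(g),\qquad g\in\cD.
\]
Theorem \ref{main} will be deduced from the following rigidity statement.

\begin{theorem}\label{rigidity}
Let $N\geq3$ and $\alpha\geq\frac12$. If $g$ minimizes $\cF_\alpha$ over $\cD_0$, then $g=1$ almost everywhere.
\end{theorem}

To $g\in\cD_0$ we attach
\begin{equation}\label{notation}
d\mu:=g\,dw,\qquad M:=\int\xi\otimes\xi\,d\mu,\qquad m:=\lambda_{\max}(M),\qquad t:=\frac{(N+1)m-1}{N}.
\end{equation}
The matrix $M$ has trace one and $\mu$ has no atoms, so $\frac1{N+1}\leq m<1$ and $t\geq0$. The first step towards Theorem \ref{rigidity} is a bound on $m$.

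\begin{theorem}\label{eigen}
Under the hypotheses of Theorem \ref{rigidity}, $m\leq\frac1{N-1}$.
\end{theorem}

Each of these two theorems comes from one perturbation of $\mu$. For Theorem \ref{eigen} we stretch $\mu$ along the top eigenvector of $M$. For Theorem \ref{rigidity} we multiply $\mu$ by an affine function. In both cases a M\"obius map restores the center of mass, at an explicit cost of second order. The density is never differentiated, and it need not be positive or bounded.

\begin{remark}
Several ideas are borrowed. The plan of bounding $m$ and then using a second variation is that of \cite{GLWY}. Theorem \ref{eigen} is the counterpart for densities of \cite[Theorem 1.4]{GLWY}. For smooth solutions, identity \eqref{virial}, the Cauchy--Schwarz step after it, and the factor $t(m-\alpha)$ in \eqref{key} all appear in that paper. Centering by M\"obius maps goes back to Hersch \cite{Hersch}. Frank and Lieb \cite{FL} proved the sharp Hardy--Littlewood--Sobolev inequality by multiplying an optimizer by coordinate functions and expanding in spherical harmonics. The duality is that of Beckner \cite{Beckner} and Carlen--Loss \cite{CL}. Constrained entropy minimization is used on the CR sphere by Li and Sun \cite{LS}. On $\mathbb S^2$ it is used, together with \cite{GM}, by Ghosh, Karmakar, Sinha and Verma \cite{GKSV}, who credit Andreasson, Berman and Svensson with first obtaining the dual inequality in that dimension.

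The simplification comes from three points. Estimate \eqref{coercive} replaces the improved inequality of \cite{CY95,WX}. Lemma \ref{recenter} replaces the Euler--Lagrange equation, its regularity theory and the Kazdan--Warner identity. Finally, the sum of squares in \eqref{key} forces $g=1$ directly, so there is no isotropic case to consider.
\end{remark}

\subsection{Outline of the paper}

Section \ref{prelim} diagonalizes $W$, produces a minimizer, and computes the cost of recentering. Theorems \ref{eigen} and \ref{rigidity} are proved in Sections \ref{sec:eigen} and \ref{sec:rigidity}. In Section \ref{sec:main} we return to $J_{\alpha,N}$ by completing a square.

\section{Preliminaries}\label{prelim}

Throughout, $N\geq3$ and $s:=\xi\cdot\eta$, so that $|\xi-\eta|^2=2(1-s)$. For $0<q<\frac N2$, the number $C_q:=\int e^{qL(\xi,\eta)}\,dw(\xi)$ is finite and independent of $\eta$. Young's inequality $ab\leq a\log a+e^b$, valid for $a\geq0$ and $b\in\mathbb R$, gives
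\begin{equation}\label{young}
qL(\xi,\eta)g(\xi)\leq g(\xi)\log g(\xi)+e^{qL(\xi,\eta)}.
\end{equation}
Since $L\geq-\log2$, it follows that $W(g)$ converges absolutely for every $g\in\cD$.

\subsection{The logarithmic kernel}

For $f\in L^1(\SN)$, let $f_k$ be its component in $\cH_k$. We write $\|\cdot\|$ for the norm of $L^2(dw)$. The eigenvalues of $L$ are classical \cite{Beckner,CL}, but we include a derivation.

\begin{lemma}\label{spectrum}
Let $\kappa_0:=W(1)$ and $\kappa_k:=\frac{(N-1)!}{k(k+1)\cdots(k+N-1)}$ for $k\geq1$, so that $\kappa_1=\frac1N$. Then
\[
W(f)=\sum_{k\geq0}\kappa_k\|f_k\|^2\qquad\text{for } f\in L^2(\SN).
\]
If we only assume $|f|\leq g$ for some $g\in\cD$, then $W(f)\geq\sum_{k\geq0}\kappa_k\|f_k\|^2$.
\end{lemma}

\begin{proof}
The operator with kernel $L$ is bounded on $L^2$ and commutes with rotations, so it acts on each $\cH_k$ as a scalar $c_k$, with $c_0=W(1)$. Let $z=\xi_1+i\xi_2$ and $Z=\nabla z$. Then $z^k$ is a spherical harmonic of degree $k$, and
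\[
Zz^k=-kz^{k+1},\qquad \dv(z^kZ)=-(k+N)z^{k+1}.
\]
From $Z_\xi s=z(\eta)-sz(\xi)$ we get $(Z_\xi+Z_\eta)L=z(\xi)+z(\eta)$. Multiply this by $z(\eta)^k$ and integrate by parts in $\eta$, which is allowed because $|\nabla_\eta L|\leq2/|\xi-\eta|$ is integrable. The result is $-kc_k+(k+N)c_{k+1}=\delta_{k0}$, whence $c_k=\kappa_k$.

For the last assertion, apply the identity to $f\mathbf 1_{\{|f|\leq n\}}$ and let $n\to\infty$, using dominated convergence on the left and Fatou's lemma on the right.
\end{proof}

\subsection{Existence of a minimizer}

The constraint enters here through the fact that, for $g\in\cD_0$ and each $\xi$, the function $(1+s)g(\eta)$ is a probability density in $\eta$. Weights of this kind are used in \cite{LS} to bound the mass of small caps.

\begin{proposition}\label{existence}
For $\alpha>\frac12$, the functional $\cF_\alpha$ has a minimizer in $\cD_0$.
\end{proposition}

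\begin{proof}
Fix $q$ with $\frac{N}{4\alpha}<q<\frac N2$, and let $g\in\cD_0$. The inequality $-r\log r\leq1-r$ at $r=1-s$ reads $2L\leq(1+s)L+s$, and $\iint s\,d\mu\,d\mu=0$. Multiplying \eqref{young} by $(1+s)g(\eta)$ and integrating, we therefore get
\begin{equation}\label{coercive}
2qW(g)\leq q\iint(1+s)L\,d\mu\,d\mu\leq\Ent(g)+2C_q.
\end{equation}
As $\frac\alpha N>\frac1{4q}$, a minimizing sequence $(g_j)$ has bounded entropy, and so is uniformly integrable. A subsequence converges weakly in $L^1$ to some $g$. The entropy is weakly lower semicontinuous by convexity, so $\Ent(g)\leq\liminf\Ent(g_j)$ and $g\in\cD_0$.

It remains to check that $W(g_j)\to W(g)$. This convergence holds if $L$ is replaced by the continuous kernel $\min\{L,R\}$, where $R>0$. To bound the error, multiply \eqref{young} for $g_j$ by $\mathbf 1_{\{L>R\}}g_j(\eta)$ and integrate:
\begin{multline*}
q\iint_{\{L>R\}}L\,g_j(\xi)g_j(\eta)\,dw\,dw\\
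\leq\|g_j\log g_j\|_{L^1}\,\sup_\xi\int_{\{L(\xi,\cdot)>R\}}g_j\,dw+\iint_{\{L>R\}}e^{qL}\,dw\,dw.
\end{multline*}
By uniform integrability, the right side tends to zero as $R\to\infty$, uniformly in $j$.
\end{proof}

\subsection{Conformal recentering}

For a diffeomorphism $T$ of $\SN$ and $g\in\cD$, let $T_\#g\in\cD$ be the density of the image of $d\mu=g\,dw$ under $T$. A change of variables gives
\begin{equation}\label{transport}
\cF_\alpha(T_\#g)=\cF_\alpha(g)-\frac\alpha N\int\log\Jac T\,d\mu+\iint\log\frac{|T\xi-T\eta|}{|\xi-\eta|}\,d\mu\,d\mu.
\end{equation}
For $a\in\mathbb R^{N+1}$ with $|a|<1$, consider the M\"obius map of $\SN$
\[
\phi_a(\xi):=a+\lambda_a(\xi)(\xi+a),\qquad\lambda_a(\xi):=\frac{1-|a|^2}{|\xi+a|^2}.
\]
It is an inversion about $-a$ followed by a translation, so $|\phi_a\xi-\phi_a\eta|^2=\lambda_a(\xi)\lambda_a(\eta)|\xi-\eta|^2$ and $\Jac\phi_a=\lambda_a^N$. Thus \eqref{transport} becomes
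\begin{equation}\label{mobius}
\cF_\alpha\big((\phi_a)_\#g\big)=\cF_\alpha(g)+(1-\alpha)\int g\log\lambda_a\,dw,\qquad g\in\cD.
\end{equation}

\begin{lemma}\label{recenter}
Let $g$ minimize $\cF_\alpha$ over $\cD_0$. Let $g_\epsilon=(T_\epsilon)_\#\big((1+\epsilon h)g\big)$, where $T_\epsilon$ is the flow of a smooth vector field and $h$ is a smooth function with $\int h\,d\mu=0$. Define $b\in\mathbb R^{N+1}$ by $\int\xi g_\epsilon\,dw=\epsilon b+O(\epsilon^2)$. Then, as $\epsilon\to0$,
\[
\cF_\alpha(g_\epsilon)\geq\cF_\alpha(g)-\frac{1-\alpha}{2}\,\epsilon^2\,b\cdot(I-M)^{-1}b+O(|\epsilon|^3).
\]
\end{lemma}

\begin{proof}
The matrix $A:=I-M$ is invertible since $m<1$. Uniformly in $\xi$,
\begin{align*}
\phi_a(\xi)&=\xi+2\big(a-(a\cdot\xi)\xi\big)+O(|a|^2),\\
\log\lambda_a(\xi)&=-2a\cdot\xi-2\big(|a|^2-(a\cdot\xi)^2\big)+O(|a|^3).
\end{align*}
The center of mass of $(\phi_a)_\#g_\epsilon$ is
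\[
\int\phi_a(T_\epsilon\xi)\big(1+\epsilon h(\xi)\big)\,d\mu(\xi)=\epsilon b+2Aa+O(\epsilon^2+|a|^2),
\]
a smooth function of $(\epsilon,a)$. By the implicit function theorem, it vanishes at some $a=-\frac\epsilon2A^{-1}b+O(\epsilon^2)$. For this $a$, minimality gives $\cF_\alpha((\phi_a)_\#g_\epsilon)\geq\cF_\alpha(g)$. The second moment matrix of $g_\epsilon$ is $M+O(\epsilon)$, so
\[
\int g_\epsilon\log\lambda_a\,dw=-2\epsilon\,a\cdot b-2a\cdot Aa+O(|\epsilon|^3)=\frac{\epsilon^2}{2}\,b\cdot A^{-1}b+O(|\epsilon|^3).
\]
Now apply \eqref{mobius} to $g_\epsilon$.
\end{proof}

\section{Estimate of the largest eigenvalue of \texorpdfstring{$M$}{M}}\label{sec:eigen}

In this section and the next, $\alpha\geq\frac12$ and $g$ minimizes $\cF_\alpha$ over $\cD_0$. With the notation \eqref{notation}, fix a unit vector $v$ such that $Mv=mv$, and put $x=v\cdot\xi$ and $y=v\cdot\eta$. Then
\begin{equation}\label{moments}
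\int\xi\,d\mu=0,\qquad\int x\xi\,d\mu=mv,\qquad\int x^2\,d\mu=m.
\end{equation}

\begin{proof}[Proof of Theorem \ref{eigen}]
Let $T_\epsilon$ be the flow of $V(\xi)=x\nabla x=x(v-x\xi)$. We have $\dv V=1-(N+1)x^2$ and
\[
\frac{(V(\xi)-V(\eta))\cdot(\xi-\eta)}{|\xi-\eta|^2}=\frac{s(x^2+y^2)-2xy}{|\xi-\eta|^2}=\frac{(x-y)^2}{|\xi-\eta|^2}-\frac{x^2+y^2}{2}.
\]
Since $T_\epsilon=\mathrm{id}+\epsilon V+O(\epsilon^2)$ in $C^1$, the two logarithms in \eqref{transport} equal $\epsilon$ times these two expressions, up to a uniform error $O(\epsilon^2)$. Hence
\[
\cF_\alpha\big((T_\epsilon)_\#g\big)=\cF_\alpha(g)+\epsilon\Big(\alpha t-m+\iint\frac{(x-y)^2}{|\xi-\eta|^2}\,d\mu\,d\mu\Big)+O(\epsilon^2).
\]
By Lemma \ref{recenter} with $h=0$, the coefficient of $\epsilon$ must vanish:
\begin{equation}\label{virial}
\iint\frac{(x-y)^2}{|\xi-\eta|^2}\,d\mu\,d\mu=m-\alpha t.
\end{equation}
On the other hand, \eqref{moments} gives
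\[
\iint(x-y)^2\,d\mu\,d\mu=2m,\qquad\iint(x-y)^2|\xi-\eta|^2\,d\mu\,d\mu=4m(1+m).
\]
By the Cauchy--Schwarz inequality, the left side of \eqref{virial} is at least $\frac m{1+m}$. Therefore $\frac t2\leq\alpha t\leq\frac{m^2}{1+m}$, and so
\[
0\leq2Nm^2-\big((N+1)m-1\big)(1+m)=(1-m)\big(1-(N-1)m\big).
\]
As $m<1$, the theorem follows.
\end{proof}

\section{Rigidity of minimizers}\label{sec:rigidity}

We now turn to the second perturbation, keeping the notation of Section \ref{sec:eigen}.

\begin{proof}[Proof of Theorem \ref{rigidity}]
Let $f=xg$ and $g_\epsilon=g+\epsilon f=(1+\epsilon x)g$. Then $W(g_\epsilon)$ is a quadratic polynomial in $\epsilon$ with leading coefficient $W(f)$, and
\[
\Ent(g_\epsilon)=\int(1+\epsilon x)\,g\log g\,dw+\int(1+\epsilon x)\log(1+\epsilon x)\,d\mu.
\]
Consequently
\[
\cF_\alpha(g_\epsilon)+\cF_\alpha(g_{-\epsilon})-2\cF_\alpha(g)=\epsilon^2\Big(\frac{\alpha m}{N}-W(f)\Big)+O(|\epsilon|^3).
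\]
Lemma \ref{recenter} applies with $T_\epsilon=\mathrm{id}$, $h=x$ and $b=mv$, and yields
\[
W(f)\leq\frac{\alpha m}{N}+\frac{(1-\alpha)m^2}{1-m}.
\]
By \eqref{moments}, $f_0=0$ and $f_1=(N+1)mx$, so $\kappa_1\|f_1\|^2=\frac{N+1}{N}m^2$. Since $|f|\leq g$, Lemma \ref{spectrum} gives
\begin{equation}\label{key}
\sum_{k\geq2}\kappa_k\|f_k\|^2\leq\frac{\alpha m}{N}+\frac{(1-\alpha)m^2}{1-m}-\frac{N+1}{N}m^2=\frac{m}{1-m}\,t\,(m-\alpha).
\end{equation}
Here $t\geq0$, while $m\leq\frac1{N-1}\leq\frac12\leq\alpha$ by Theorem \ref{eigen}. Thus $f_k=0$ for all $k\geq2$. An integrable function is determined by its spherical harmonic components, so $xg=f_1=(N+1)mx$ almost everywhere. Hence the probability density $g$ is constant, and $g=1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

It remains to pass from densities to functions.

\begin{proof}[Proof of Theorem \ref{main}]
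By Proposition \ref{existence} and Theorem \ref{rigidity}, $\cF_\beta(g)\geq\cF_\beta(1)$ for all $g\in\cD_0$ and $\beta>\frac12$. Letting $\beta\downarrow\frac12$, we obtain
\begin{equation}\label{logHLS}
\Ent(g)\geq N\big(W(g)-W(1)\big),\qquad g\in\cD_0.
\end{equation}
If equality holds, then $g$ minimizes $\cF_{1/2}$ over $\cD_0$, and $g=1$ by Theorem \ref{rigidity}.

Let $u\in\mathcal L_N$ and $g=e^{Nu}/\int e^{Nu}dw$. Since $e^{2Nu}$ is integrable, $g\in L^2\cap\cD_0$, and
\[
\log\int e^{Nu}\,dw=N\int ug\,dw-\Ent(g).
\]
For $k\geq1$, the eigenvalue of $P_N$ on $\cH_k$ is $(N-1)!/\kappa_k$. Completing the square in each degree, we find
\begin{align*}
\frac{J_{\alpha,N}(u)}{(N-1)!}&=\frac1N\Ent(g)+\sum_{k\geq1}\Big(\frac{\alpha}{2\kappa_k}\|u_k\|^2-\int u_kg_k\,dw\Big)\\
&\geq\frac1N\Ent(g)-\frac1{2\alpha}\sum_{k\geq1}\kappa_k\|g_k\|^2\\
&\geq\frac1N\Ent(g)-\big(W(g)-W(1)\big)\geq0,
\end{align*}
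where the last line uses $\alpha\geq\frac12$, Lemma \ref{spectrum} and \eqref{logHLS}. If $J_{\alpha,N}(u)=0$, then equality holds in \eqref{logHLS}, so $g=1$ and $u$ is constant. Conversely, constants belong to $\mathcal L_N$, and $J_{\alpha,N}$ vanishes on them.
\end{proof}

\end{document}
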